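\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\order}{{\rm ord}}
\newcommand{\trace}{{\rm Tr}}
\newcommand{\Cay}{{\rm Cay}}
\newcommand{\cyclic}[1]{\langle #1 \rangle}
\newcommand{\zp}[1]{\Z/#1\Z}
\newcommand{\saw}[1]{(\!(#1)\!)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\title[Strongly Regular Unions of Cyclotomic Classes]
{Strongly Regular Cayley Graphs from Cyclotomic Classes of Prime Power Order and from Consecutive Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under several hypotheses on the field, Wu \cite{Wu} determined when the first $\ell^{m-1}$ cyclotomic classes of order $\ell^m$ give a strongly regular Cayley graph. We treat arbitrary unions of classes of prime power order in arbitrary finite fields. For odd $\ell$, every such strongly regular graph is semi-primitive or is assembled from graphs on a subfield whose size is bounded in terms of $\ell$ and the characteristic. For $\ell=2$ we obtain the complete list. We also determine, for every order, when two or more consecutive classes give a strongly regular graph. As an application, the sporadic cyclotomic graph on $3^5$ vertices is extended to an infinite family.
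\end{abstract}

\maketitle

\section{Introduction}

Our references for strongly regular graphs are \cite{BH, BvM}. A simple $k$-regular graph on $v$ vertices, neither complete nor edgeless, is an srg$(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ or $\mu$ common neighbors according as they are adjacent or not. Equivalently, it has exactly two {\it restricted} eigenvalues, that is, eigenvalues with an eigenvector orthogonal to the all-one vector. Disconnected graphs are allowed.

Let $q=p^f$ with $p$ prime, let $\gamma$ be a primitive element of $\F_q$, and let $N>1$ divide $q-1$. The {\it cyclotomic classes} of order $N$ are the sets $C_i=\gamma^i\cyclic{\gamma^N}$, $i\in\zp{N}$. For a nonempty proper subset $I$ of $\zp{N}$ put
$$D_I=\bigcup_{i\in I}C_i,\qquad \Gamma_I=\Cay(\F_q,D_I),$$
so that $x$ and $y$ are adjacent in $\Gamma_I$ when $x-y\in D_I$. Call $I$ {\it reduced} if no nonzero translation fixes it. We can always make $I$ reduced by replacing $N$ with a divisor, and then $D_I=-D_I$ if and only if $-1\in C_0$. {\it We therefore assume throughout that $-1\in C_0$.} This is automatic for odd $N$. We write $\cyclic{p}$ for the subgroup of $(\zp{N})^*$ generated by $p$.

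In the {\it semi-primitive} case $-1\in\cyclic{p}$, every $\Gamma_I$ is an srg \cite{BMW, BWX}. For $|I|=1$, Schmidt and White \cite{SW} gave an arithmetic criterion for strong regularity. They conjectured that its only solutions are the semi-primitive ones, those coming from subfields, and eleven sporadic ones. Unions of classes were used in \cite{FX, FMX, GXY} to extend sporadic examples to infinite families, by means of Gauss sums of index 2 and 4. Wu then dealt with every even index.

\begin{theorem}[{\cite[Theorem 3.3 and Corollary 3.5]{Wu}}]\label{Wu}
Let $N=\ell^m$ with $\ell$ a prime not dividing $p(p-1)$. Assume that $f=\order_N(p)$, that $-1\notin\cyclic{p}$, and that $\phi(N)/f$ divides $\ell-1$. Let $L=\ell^{m-1}$ and $I=\{0,1,\ldots,L-1\}$. Then $\Gamma_I$ is an srg if and only if the subgroup of index $\ell$ of $\F_{q^{1/L}}^*$ gives an srg.
\end{theorem}

Wu also expresses the last condition by a congruence and an equation of the Schmidt--White type. For $m\geq2$, the hypothesis on $\phi(N)/f$ says that $\ell^2\nmid p^{\ell-1}-1$. Independently, Momihara \cite{M} found a recursive construction which also applies to other index sets and to orders with several prime divisors. It extends ten of the eleven sporadic examples. The one left out is $(N,p,f)=(11,3,5)$, where $11^2\mid 3^5-1$. See \cite{MWX} for a survey.

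These results concern index sets of a prescribed shape. In this paper we remove the restriction on $I$ from Theorem~\ref{Wu}, together with the hypotheses on $p$, $\ell$ and $f$. The results are as follows.

Theorem~\ref{odd} treats $N=\ell^m$ with $\ell$ odd. Let $R$ be the largest power of $\ell$ dividing $p^{\ell-1}-1$, and suppose that $N>R$ and $-1\notin\cyclic{p}$. Cut $I$ along the cosets of the subgroup of order $R$. Then $\Gamma_I$ is an srg exactly when the pieces give srg with equal parameters on a subfield and satisfy an equidistribution condition, which is empty if $R=\ell$. For given $p$ and $\ell$, one finite computation therefore settles all $m$, $q$ and $I$.

Theorem~\ref{two} lists all srg with $N=2^m$. Apart from the semi-primitive ones, and up to complements, there is one graph on $p^4$ vertices for each Mersenne prime $p$, and there is de Lange's graph on $3^8$ vertices.

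Theorem~\ref{consec} treats $I=\{0,1,\ldots,L-1\}$ for arbitrary $N$, $q$ and $2\le L\le N/2$. Unless the Gauss sums involved are pure, a case that we describe explicitly, strong regularity forces $N=\ell^m$, $L=\ell^{m-1}$ and Wu's hypotheses on $p$ and $\ell$.

Section 4 contains examples, among them an infinite family starting from the remaining sporadic graph.

\section{Gauss sums}

Write $\xi_n=e^{2\pi i/n}$ and $\xi=\xi_N$. Let $\psi$ be the canonical additive character of $\F_q$, and let $\theta$ be the multiplicative character with $\theta(\gamma)=\xi$. We use the Gauss sums
$$g(\chi)=\sum_{x\in\F_q^*}\chi(x)\psi(x),\qquad g_j=g(\theta^j)\quad (j\in\zp{N}).$$
Let $\sigma_{u,v}$ be the automorphism of $\Q(\xi,\xi_p)$ with $\xi\mapsto\xi^u$ and $\xi_p\mapsto\xi_p^v$, and let $\sigma_u=\sigma_{u,1}$. Put $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$ and $\saw{x}=0$ for $x\in\Z$. This function is odd and satisfies
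\begin{equation}\label{dist}
\sum_{k=0}^{n-1}\saw{x+k/n}=\saw{nx}.
\end{equation}
Define
$$S(j)=\sum_{i=0}^{f-1}\saw{jp^i/N}.$$
The following facts are in Chapters 1 and 11 of \cite{BEW}. Parts (3) and (4) are the Davenport--Hasse formulas, and (5) is Stickelberger's theorem.

\begin{lemma}\label{basic}
Let $0\neq j\in\zp{N}$.
\begin{enumerate}
\item $|g_j|^2=q$ and $g_{pj}=g_j$.
\item $\sigma_{u,v}(g_j)=\theta^{-uj}(v)\,g_{uj}$.
\item If $q=q_0^n$ and $\theta^j$ is the composite of the norm with a character $\chi$ of $\F_{q_0}^*$, then $-g_j=(-g(\chi))^n$.
\item If $L$ is an odd divisor of $N$ and $jL\ne0$, then
$$\prod_{k=0}^{L-1}g_{j+kN/L}=\theta^{-jL}(L)\,q^{(L-1)/2}g_{jL}.$$
\item There is a valuation $\nu$ of $\overline{\Q}$, independent of $j$, with $\nu(p)=1$ and $\nu(g_j)=f/2+S(j)$.
\end{enumerate}
\end{lemma}

Let $K$ be the decomposition field of $p$ in $\Q(\xi)$. Its character group $X$ consists of the primitive Dirichlet characters $\omega$ of conductor dividing $N$ with $\omega(p)=1$. A prime $r$ splits completely in $K$ if and only if $\omega(r)=1$ for all $\omega\in X$. If $-1\in\cyclic{p}$, then $X$ has no odd characters; otherwise its odd characters generate it. If $1<n\mid N$ and $\omega$ is primitive of conductor dividing $n$, then
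\begin{equation}\label{bern}
\sum_{u\in(\zp{n})^*}\omega(u)S(uN/n)=
\begin{cases}
fB_{1,\omega}\prod_{r\mid n}(1-\omega(r))&\text{if $\omega\in X$ is odd,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here $r$ runs over primes, and the generalized Bernoulli number $B_{1,\omega}$ is nonzero; see Chapters 3 and 4 of \cite{Wa}. The next lemma is an application of Aoki's criterion \cite{A} for a Gauss sum to be pure, that is, equal to $\sqrt q$ times a root of unity. Pure sums of this kind go back to Evans \cite{E}.

\begin{lemma}\label{pure}
Let $1<N'\mid N$. Then $S(j)=0$ for all $j$ not divisible by $N'$ if and only if either $-1\in\cyclic{p}$ or every prime divisor of $N'$ splits completely in $K$.
\end{lemma}

\begin{proof}
If $N'\nmid j$, then the additive order $n$ of $j$ has a prime divisor in common with $N'$. Under either condition all the sums (\ref{bern}) for this $n$ vanish, so $S(j)=0$.

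Conversely, let $r$ be a prime divisor of $N'$ and let $\omega\in X$ be odd. Let $n$ be the least common multiple of the conductor of $\omega$ and the $r$-part of $N$. Elements of order $n$ are not divisible by $r$, so $S$ vanishes on them, and (\ref{bern}) gives $\omega(r)=1$. If $-1\notin\cyclic{p}$, this extends to all $\omega\in X$.
\end{proof}

We now fix notation for the case where $N$ is a power of a prime $\ell$. Let $f_0=\order_\ell(p)$, except that $f_0=2$ when $\ell=2$ and $p\equiv3\pmod 4$. Let $R$ be the largest power of $\ell$ dividing $p^{f_0}-1$. Modulo any power of $\ell$ that is at least $R$, the number $p^{f_0}$ generates the group of units congruent to $1$ modulo $R$.

Let $M>1$ be a divisor of $N$, with $M\ge R$ if $\ell=f_0=2$. Put $M_0=\min(M,R)$, so that $\order_M(p)=f_0M/M_0$. For $j$ prime to $\ell$, (\ref{dist}) gives
\begin{equation}\label{S0}
S(jN/M)=d\,S_0(j),\quad\text{where}\quad d=\frac{f}{\order_M(p)},\quad S_0(j)=\sum_{i=0}^{f_0-1}\saw{jp^i/M_0}.
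\end{equation}
Let $\kappa$ be the mean of $|S_0|$ over $(\zp{M_0})^*$. Note that $d$, $S_0$ and $\kappa$ depend on $M$.

For $R=\ell$ and $f=\order_N(p)$, the following identity is due to Momihara \cite{M}.

\begin{lemma}\label{relative}
Let $\ell$ be odd, $\ell\nmid p-1$ and $N\geq R$. Put $L=N/R$ and $q_0=q^{1/L}$. Let $\gamma_0$ be the norm of $\gamma$ to $\F_{q_0}$, and define a character $\theta_0$ of $\F_{q_0}^*$ by $\theta_0(\gamma_0)=\xi_R$. Then for $j$ prime to $\ell$,
$$g_j=q_0^{(L-1)/2}g(\theta_0^j)\in\Q(\xi_R).$$
\end{lemma}

\begin{proof}
Both $\theta$ and $\theta_0$ are trivial on $\F_p^*$, so $g(\theta_0^j)\in\Q(\xi_R)$. By Lemma~\ref{basic}(1), $g_{j+kR}=g_j$ for all $k$. Parts (4) and (3) then give $g_j^L=q^{(L-1)/2}g(\theta_0^j)^L$. So the quotient of the two sides of the asserted identity is an $L^{\rm th}$ root of unity. It is fixed by $\sigma_p$, and $\gcd(L,p-1)=1$, so it equals $1$.
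\end{proof}

\section{Cyclotomic classes and strongly regular Cayley graphs}

For $A\subseteq\zp{n}$ write $\hat A(j)=\sum_{x\in A}\xi_n^{jx}$, and let $1_A$ be the indicator function of $A$. We begin with the standard character criterion and Delsarte's duality.

\begin{lemma}\label{crit}
The graph $\Gamma_I$ is an srg if and only if there are $J\subseteq\zp{N}$ and $\delta>0$ such that
\begin{equation}\label{star}
g_j\hat I(-j)=\delta\hat J(j)\quad\text{for all } j\neq0.
\end{equation}
In that case its restricted eigenvalues are
\begin{equation}\label{eig}
\psi(\gamma^xD_I)=-|I|/N+\delta\,(1_J(x)-|J|/N),
\end{equation}
and (\ref{star}) also holds with $(J,I,q/\delta)$ in place of $(I,J,\delta)$. Moreover $q/\delta^2=p^s$ with $s\in\Z$, and $\delta$ is an integer if $N$ is odd or $f$ is even.
\end{lemma}

\begin{proof}
The restricted eigenvalues are the sums $\psi(\gamma^xD_I)$, $x\in\zp{N}$, and
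\begin{equation}\label{FT}
\sum_x\psi(\gamma^xD_I)\xi^{jx}=g_j\hat I(-j).
\end{equation}
Since $g_0=-1$, Fourier inversion gives the criterion and (\ref{eig}). The dual relation follows on conjugating (\ref{star}) and multiplying by $g_j$. In particular $q/\delta$ is an algebraic integer. Finally, an srg has integral eigenvalues unless it is a conference graph, and for these $|I|=N/2$ and $\delta=\sqrt q$.
\end{proof}

The letters $J$, $\delta$ and $s$ keep this meaning below. Exchanging $I$ and $J$ changes the sign of $s$, and complementing both sets preserves (\ref{star}). For $h\mid N$ and $x\in\Z/(N/h)\Z$, let $a_h(x)$ and $b_h(x)$ be the numbers of elements of $-I$ and of $J$, respectively, that are congruent to $x$ modulo $N/h$. These functions take values in $\{0,\ldots,h\}$, and their Fourier coefficients are the numbers $\hat I(-hk)$ and $\hat J(hk)$.

Until Theorem~\ref{consec}, $N$ is a power of the prime $\ell$. Then $I$ is reduced if and only if $\hat I(1)\ne0$. Stickelberger's theorem was combined with Parseval's identity in \cite{SW}. We apply the two on a single coset of a small subgroup, which gives a bound independent of $N$.

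\begin{lemma}\label{key}
Use the notation of (\ref{S0}). Let $\delta$ be a positive integer with $q/\delta^2=p^s$, $s\ge0$. Let $a,b:\zp{M}\to\{0,\ldots,B\}$ satisfy
\begin{equation}\label{ab}
g_{N/M}\sum_xa(x)\xi_M^x=\delta\sum_xb(x)\xi_M^x.
\end{equation}
For $0\le c<M/M_0$ put $\alpha_c=\sum_{y=0}^{M_0-1}a(c+yM/M_0)\,\xi_{M_0}^y$, and define $\beta_c$ from $b$ in the same way.
\begin{enumerate}
\item We have $g_{N/M}\,\alpha_c=\delta\beta_c$ for all $c$.
\item If the two sides of (\ref{ab}) are nonzero, then
$$p^{\,d\kappa+s/2}\le \frac{B^2\ell M_0}{4(\ell-1)}.$$
\item If $|S_0|=1/2$ identically, then $p^{(d-s)/2}$ divides $\alpha_c\overline{\alpha}_c$.
\item Suppose in addition that $s=0$ and that the conjugates of $\alpha_c\overline{\alpha}_c$ have mean $p^{d/2}$. Then $\alpha_c$ is determined by $g_{N/M}$ up to a factor $\pm\xi_{M_0}^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\xi_M^c$, $0\le c<M/M_0$, are linearly independent over $\Q(\xi_{M_0})$. If both sides of (\ref{ab}) vanish, so do all $\alpha_c$ and $\beta_c$. Otherwise $g_{N/M}$ lies in $\Q(\xi_M)$. It is fixed by $\sigma_p$, so it lies in $\Q(\xi_{M_0})$. This proves (1).

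Let $\alpha_c\neq0$. Applying $\sigma_j$ to (1), we find
\begin{equation}\label{val}
\nu(\sigma_j\beta_c)-\nu(\sigma_j\alpha_c)=d\,S_0(j)+s/2.
\end{equation}
Both valuations are nonnegative, and $S_0$ is odd. Using (\ref{val}) for $j$ and $-j$, we get
$$\nu(\sigma_j(\beta_c\overline{\beta}_c))\ge d|S_0(j)|+s/2,\qquad \nu(\sigma_j(\alpha_c\overline{\alpha}_c))\ge d|S_0(j)|-s/2.$$
The second inequality gives (3). By the first, the numbers $|\sigma_j\beta_c|^2$, whose product is a positive integer, have geometric mean at least $p^{d\kappa+s/2}$. Subtracting $B/2$ from $b$ does not change $\beta_c$. So by Parseval's identity their arithmetic mean is at most $M_0^2B^2/(4\phi(M_0))$. This proves (2).

In (4), $\alpha_c\overline{\alpha}_c/p^{d/2}$ is a totally positive algebraic integer whose conjugates have mean $1$, so it equals $1$. By (\ref{val}), $\nu(\sigma_j\alpha_c)$ is then $d/2$ or $0$ according as $S_0(j)$ is negative or positive. The quotient of two such numbers $\alpha_c$ is thus a unit all of whose conjugates have absolute value $1$. Hence it is a root of unity.
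\end{proof}

\begin{lemma}\label{split}
If $f_0=1$, $N>2$ and $I$ is reduced, then $\Gamma_I$ is not an srg.
\end{lemma}

\begin{proof}
Suppose that (\ref{star}) holds. By duality we may take $s\geq0$. Since $f_0=1$, the integers $(q-1)/(p-1)$ and $f$ are divisible by the same power of $\ell$. From $\hat I(-1)\ne0$ we get $g_1^2\in\Q(\xi)$. So $\theta^2$ is trivial on $\F_p^*$ by Lemma~\ref{basic}(2), and $N\mid 2f$. Hence $N$ is odd or $f$ is even, and $\delta\in\Z$. Now $g_1\in\Q(\xi)$, and the same argument gives $N\mid f$.

Take $M=N$. Then $M_0\mid d$, so for $0<j<M_0$ prime to $\ell$ the number $dS_0(j)=dj/M_0-d/2$ is a nonzero element of $\frac12\Z$. If $f$ is even, it is an integer. If $f$ is odd, then $s\geq1$. In both cases $d\kappa+s/2\ge1$, and Lemma~\ref{key}(2) with $B=1$ gives $p\le M_0/2$. But $M_0$ divides $p-1$.
\end{proof}

Call a subset $A$ of $\zp{\ell^k}$ {\it balanced} if it has equally many elements in all cosets of the subgroup of order $\ell$. Equivalently, $\hat A(j)=0$ for every nonzero multiple $j$ of $\ell$. Every subset of $\zp{\ell}$ is balanced. The next lemma is the main step for odd $\ell$.

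\begin{lemma}\label{balanced}
Let $\ell$ be odd, $f_0>1$ odd, and $N>R$. If (\ref{star}) holds, then $I$ and $J$ are balanced.
\end{lemma}

\begin{proof}
The functions $\hat I$ and $\hat J$ have the same zeros, so we may take $s\geq0$. Suppose that $I$ is not balanced. By Galois conjugation, whether $\hat I(j)$ vanishes depends only on the order of $j$. Let $h$ be the least power of $\ell$ with $\ell\le h<N$ and $\hat I(h)\ne0$, and put $M=N/h$. By the choice of $h$, the functions $a_\ell$ and $b_\ell$ have period $M$. As functions on $\zp{M}$ they satisfy (\ref{ab}) with $B=\ell$, and both sides are nonzero.

As $M_0$ divides $1+p+\cdots+p^{f_0-1}$, the number $S_0(j)+f_0/2$ is an integer between $1$ and $f_0-1$. Since $f_0$ is odd,
\begin{equation}\label{range}
1/2\le|S_0(j)|\le f_0/2-1 .
\end{equation}
From $N>R$ and $M<N$ we get $\ell\mid d$. If $d=\ell$, then $f$ and $s$ are odd. So in all cases $d\kappa+s/2\ge\ell\kappa+1/2$, and Lemma~\ref{key}(2) gives
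\begin{equation}\label{H}
p^{\,\ell\kappa+1/2}\le\Lambda M_0<\frac{\Lambda p^{f_0}}{p-1},\qquad\text{where }\Lambda=\frac{\ell^3}{4(\ell-1)},\quad \kappa\ge\frac12 .
\end{equation}
The integer $(\ell-1)/f_0$ is even, so the following four cases cover everything.

\smallskip
\noindent{\bf Case 1.} $f_0\le(\ell-1)/4$. Then $\ell\geq13$, and $\ell\geq31$ if $p=2$. By (\ref{H}), $(p-1)p^{(\ell+3)/4}<\Lambda$. This fails for $(p,\ell)=(3,13)$ and $(2,31)$, and hence for all larger values.

\smallskip
\noindent{\bf Case 2.} $f_0=(\ell-1)/2$ and $\ell\ge59$. We improve the bound on $\kappa$. Choose $j$ uniformly among the integers in $(0,M_0)$ prime to $\ell$. Let $x_0,x_1,\ldots$ be the digits of $j/M_0$ in base $p$, which have period $f_0$, and put $Y_k=x_k/(p-1)-1/2$. Then $S_0(j)=Y_0+\cdots+Y_{f_0-1}$ and $|Y_k|\le1/2$.

An interval of length $t$ contains $(1-1/\ell)t$ integers prime to $\ell$, with error at most $2$. So each value of $(x_0,\ldots,x_k)$ has probability within $2/\phi(M_0)$ of $p^{-k-1}$. Therefore ${\mathbb E}(Y_0Y_k)$ is within $p^{k+1}/(2\phi(M_0))$ of its value for independent uniform digits. That value is $\frac1{12}+\frac1{6(p-1)}$ for $k=0$, and $0$ for $k>0$. Multiplication of $j$ by $p$ shifts the digits, so
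\begin{align*}
\frac{{\mathbb E}(S_0^2)}{f_0}&={\mathbb E}(Y_0^2)+2\sum_{k=1}^{(f_0-1)/2}{\mathbb E}(Y_0Y_k)\\
&\ge\frac1{12}+\frac1{p-1}\left(\frac16-\frac{p^{(f_0+3)/2}}{\phi(M_0)}\right).
\end{align*}
By (\ref{H}), $M_0\ge p^{f_0+1}/\Lambda$. Also $p^{(f_0-1)/2}\geq2^{(\ell-3)/4}\ge6\ell\Lambda/(\ell-1)$ for $\ell\ge59$. So the last bracket is nonnegative, and ${\mathbb E}(S_0^2)\ge f_0/12$.

By (\ref{range}), $S_0^2-\frac14\le\frac{f_0-1}{2}(|S_0|-\frac12)$. Taking means,
$$\ell\Bigl(\kappa-\frac12\Bigr)\ge\frac{\ell(f_0-3)}{6(f_0-1)}=\frac{\ell(\ell-7)}{6(\ell-3)}\ge\frac{\ell-5}{6}.$$
Now (\ref{H}) gives $2^{(\ell+1)/6}<\Lambda$, which is false for $\ell\geq59$.

\smallskip
\noindent{\bf Case 3.} $f_0=(\ell-1)/2$, $\ell<59$ and $(p,\ell)\ne(2,7)$. By (\ref{H}), $p(p-1)<\Lambda$. The primes $p$ of order $(\ell-1)/2$ modulo $\ell$ that satisfy this are as follows.
$$\begin{array}{c|cccccc}
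\ell&11&19&23&31&43&47\\ \hline
p&3,\,5&5&2,\,3&7&13,\,17&2,\,3,\,7,\,17
\end{array}$$
Each of these pairs has $p^{f_0+1}>\ell\Lambda$, so (\ref{H}) forces $M_0>\ell$. Computing $p^{f_0}$ modulo $\ell^2$ shows that $R=\ell$ for all of them except $(p,\ell)=(3,11)$. So $p=3$ and $M_0=121$.

The fifteen integers $j=(3^u+3^v)/2$, $0\le u\le v\le4$, are prime to $11$ and have $S_0(\pm j)=\mp3/2$. Hence $\kappa\ge\frac12+\frac{30}{110}$, and (\ref{H}) gives $3^9\le121\Lambda<4027$, which is false.

\smallskip
\noindent{\bf Case 4.} $(p,\ell)=(2,7)$. Here $R=M_0=7$ and $|S_0|=1/2$. Lemma~\ref{key}(2) gives $2^{d/2}<101$, so $d=7$. Hence $h=7$ and $s$ is odd. For an integer-valued function $u$ on $\zp{7}$ we have
\begin{equation}\label{seven}
\sum_{j=1}^6\Bigl|\sum_yu(y)\xi_7^{jy}\Bigr|^2=7\sum_yu(y)^2-\Bigl(\sum_yu(y)\Bigr)^2 .
\end{equation}
Apply Lemma~\ref{key}(1) to $a_1$ and $b_1$, with $N$ in place of $M$. With (\ref{seven}) it gives
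\begin{equation}\label{fibre}
b_7(x)(7-b_7(x))=2^sa_7(x)(7-a_7(x))\quad\text{for all }x.
\end{equation}
The left side is at most $12$. So $a_7(x)\in\{0,1,6,7\}$, and $a_7(x)\in\{0,7\}$ if $s\geq3$.

Next apply Lemma~\ref{key}(1) to $a_7$ and $b_7$. Choose $c$ with $\alpha=\alpha_c\ne0$, and let $k$ and $k'$ be the sums of the seven coefficients of $\alpha_c$ and of $\beta_c$. To the relation given by (\ref{seven}), add seven times each of the seven corresponding equations (\ref{fibre}). The result is
$$2^sk(49-k)=k'(49-k')\le600.$$
After complementing $I$ and $J$ if necessary, $1\le k\le 7$. If $s\geq3$, then $k=7$, which violates the inequality. So $s=1$, and $8\mid\alpha\overline{\alpha}$ by Lemma~\ref{key}(3).

If all coefficients of $\alpha$ are $0$ or $1$, then $\alpha\overline{\alpha}$ has trace $k(7-k)\le12$, whereas a totally positive multiple of $8$ in $\Z[\xi_7]$ has trace at least $48$. Otherwise $\alpha$ is $6\xi_7^y$, $7\xi_7^y$ or $6\xi_7^y+\xi_7^z$. Then $\alpha\overline{\alpha}$ is $36$ or is congruent to $1$ modulo $2$. This contradiction completes the proof.
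\end{proof}

\begin{theorem}\label{odd}
Let $N$ be a power of an odd prime $\ell$, let $q\equiv1\pmod N$ be any power of $p$, and let $I$ be any nonempty proper subset of $\zp{N}$. Let $f_0=\order_\ell(p)$, and let $R$ be the largest power of $\ell$ dividing $p^{f_0}-1$.
\begin{enumerate}
\item If $f_0$ is even, then $\Gamma_I$ is an srg.
\item If $f_0=1$, then $\Gamma_I$ is not an srg.
\item Let $f_0>1$ be odd and $N>R$. Put $L=N/R$, $q_0=q^{1/L}$, $\gamma_0=\gamma^{(q-1)/(q_0-1)}$, and
$$I_c=\{y\in\zp{R}\mid c+Ly\in I\}\qquad(0\le c<L).$$
Then $\Gamma_I$ is an srg if and only if every $I_c$ is balanced and the $L$ graphs
$$\Cay\Bigl(\F_{q_0},\ \bigcup_{y\in I_c}\gamma_0^y\cyclic{\gamma_0^R}\Bigr)$$
are srg with the same parameters. In that case, with $\rho=|I|/N$, the restricted eigenvalues of $\Gamma_I$ are $q_0^{(L-1)/2}(\tau+\rho)-\rho$, where $\tau$ runs over those of the graphs on $\F_{q_0}$.
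\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the known semi-primitive case. Part (2) follows from Lemma~\ref{split} after making $I$ reduced.

For (3), given any $J\subseteq\zp{N}$, put $J_c=\{y\in\zp{R}\mid -c+Ly\in J\}$. Then
$$\hat I(-j)=\sum_c\xi^{-jc}\hat I_c(-j),\qquad \hat J(j)=\sum_c\xi^{-jc}\hat J_c(j).$$
Let $\delta=q_0^{(L-1)/2}\delta_0$ be rational and let $\ell\nmid j$. The numbers $\xi^{-jc}$ are linearly independent over $\Q(\xi_R)$. So by Lemma~\ref{relative}, equation (\ref{star}) for this $j$ is equivalent to
\begin{equation}\label{small}
g(\theta_0^j)\hat I_c(-j)=\delta_0\hat J_c(j)\quad\text{for all }c.
\end{equation}
Also, $I$ is balanced if and only if the sets $I_c$ are balanced and of equal size. The same holds for $J$.

Suppose that $\Gamma_I$ is an srg. By Lemma~\ref{balanced}, all $I_c$ and $J_c$ are balanced, and $|I_c|$ and $|J_c|$ do not depend on $c$. Equation (\ref{small}) holds for $\ell\nmid j$, and both of its sides vanish for the other nonzero $j\in\zp{R}$. By Lemma~\ref{crit}, the graphs on $\F_{q_0}$ are srg with the same valency and eigenvalues. So they have the same parameters.

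Conversely, suppose that the stated conditions hold. Lemma~\ref{crit} gives sets $J_c$ and one integer $\delta_0$ satisfying (\ref{small}) for all nonzero $j\in\zp{R}$. The $J_c$ have equal size by (\ref{eig}), and they are balanced by (\ref{small}). So $I$ and the set $J$ assembled from the $J_c$ are balanced, and (\ref{star}) holds for every $j\neq0$. The eigenvalues follow from (\ref{eig}).
\end{proof}

When $R=\ell$, $f=\order_N(p)$ and all $I_c$ coincide, the sufficiency in (3) is essentially Momihara's construction \cite{M}. Taking the $I_c$ to be singletons, we obtain the following extension of Theorem~\ref{Wu}.

\begin{coro}\label{transversal}
Let $N=\ell^m$ with $\ell$ odd, $-1\notin\cyclic{p}$ and $\ell^2\nmid p^{\ell-1}-1$. Put $L=\ell^{m-1}$. If $\Gamma_I$ is an srg, then $L$ divides $|I|$. If $|I|=L$, then $\Gamma_I$ is an srg if and only if $I$ is a complete system of residues modulo $L$ and the subgroup of index $\ell$ of $\F_{q^{1/L}}^*$ gives an srg.
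\end{coro}

\begin{Rem}\label{finite}
Let $\ell$ and $f_0>1$ be odd. Suppose that a union of classes of order dividing $R$ gives an srg on $\F_{p^{f_0d}}$. Make the index set reduced, and pass to the dual if $s<0$. Then Lemma~\ref{key}(2) with $B=1$, together with (\ref{range}), gives
$$p^{d/2}\le \frac{\ell R}{4(\ell-1)}.$$
So for given $p$ and $\ell$, only finitely many fields $\F_{q_0}$ and sets $I_c$ can occur in Theorem~\ref{odd}(3).
\end{Rem}

For $\ell=2$ the index set need not be balanced, but here we can list all solutions.

\begin{theorem}\label{two}
Let $N$ be a power of $2$ and let $I$ be reduced. Then $\Gamma_I$ is an srg if and only if, after translating $I$ and taking its complement if necessary, one of the following holds.
\begin{enumerate}
\item $N$ divides $p+1$.
\item $p$ is a Mersenne prime, $N=2(p+1)$, $q=p^4$, and
$$D_I=\{x\in\F_q\mid \trace_{p^2/p}(x^{p^2+1})\text{ is a nonzero square in }\F_p\}.$$
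\item $N=16$, $q=3^8$, and $D_I$ is the connection set of de Lange's srg$(6561,2870,1249,1260)$; for a suitable $\gamma$ its index set is $\{0,1,2,8,10,11,13\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
These graphs are known to be strongly regular. Case (1) is semi-primitive and includes the Paley graphs. In (2) we have the graph of square values of an elliptic quadratic form \cite[Section 3.3]{BvM}; its connection set is a union of $p$ classes of order $2(p+1)$. For (3) see \cite{DL}. The index sets in (2) and (3) have odd size, so they are reduced.

Now suppose that $\Gamma_I$ is an srg and $N\nmid p+1$. It suffices to show that $(q,N)$ is as in (2) or (3), and that $I$ is then unique up to translation and complementation.

By Lemma~\ref{split}, $p\equiv3\pmod4$. Let $P$ be the $2$-part of $p+1$. Then $R=2P$ divides $N$, $f$ is even, and $\delta\in\Z$. Since $p\equiv P-1\pmod R$, we have
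$$S_0(j)=\saw{j/R}+\saw{1/2-j/R}=\pm1/2\quad\text{for odd }j.$$
Take $M=N$. From $-1\in C_0$ we get $2N\mid q-1$, so $d$ is even. Lemma~\ref{key}(2), applied to $I$ or to its dual, gives $p^{(d+|s|)/2}\le P$. Hence
$$P=p+1,\qquad s=0,\qquad f=2\,\order_N(p).$$

For $M=N/h\geq R$ we now have $d=2h$. If $\hat I(h)\neq0$, then Lemma~\ref{key}(2) for $a_h$ and $b_h$ gives $p^h\le h^2(p+1)$. So $h=1$, or $h=2$ and $p=3$. Consequently
\begin{equation}\label{period}
\text{$a_2$ has period $P$ if $p>3$,\quad and $a_4$ has period $4$ if $p=3$.}
\end{equation}

Put $L=N/R$. The numbers attached to $a_1$ in Lemma~\ref{key} are
$$\alpha_c=\sum_{y=0}^{P-1}\epsilon_y\xi_R^y,\qquad \epsilon_y=a_1(c+yL)-a_1(c+yL+N/2)\in\{0,\pm1\}.$$
The mean of the conjugates of $\alpha_c\overline{\alpha}_c$ is $\sum\epsilon_y^2$. This is also the coefficient of $1$ when $\alpha_c\overline{\alpha}_c$ is written in the integral basis $1,\xi_R,\ldots,\xi_R^{P-1}$. By Lemma~\ref{key}(3) it is divisible by $p$, so it is $0$ or $p$. Now $a_2(c+yL)\equiv\epsilon_y\pmod2$. So each coset of $\cyclic{L}$ in $\Z/(N/2)\Z$ is of one of two types:
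\begin{itemize}
\item[(i)] $a_2$ takes only the values $0$ and $2$ on it;
\item[(ii)] $a_2$ equals $1$ at all but exactly one of its points.
\end{itemize}
Since $\hat I(1)\ne0$, type (ii) occurs.

\smallskip
\noindent{\bf Case 1.} $L=1$. Then $N=2(p+1)$ and $q=p^4$. By Lemma~\ref{key}(4), a translation of $I$ makes $\alpha_0$ equal to a prescribed number. This determines $I$ except on the one pair $\{x,x+N/2\}$ with $\epsilon_y=0$. That pair lies either inside or outside $I$. The two possibilities are exchanged when $I$ is replaced by the complement of $I+N/2$. This proves uniqueness.

\smallskip
\noindent{\bf Case 2.} $L\ge2$. Translation by $N/4$ maps a coset of type (ii) to itself and moves its exceptional point, so it does not preserve $a_2$. As $P$ divides $N/4$, (\ref{period}) forces $p=3$. Thus $N=8L$. For $0\le c<L/2$, the numbers attached to $a_2$ in Lemma~\ref{key} are
$$\alpha'_c=\sum_{y=0}^3\epsilon'_y\xi_8^y,\qquad\epsilon'_y=a_2(c+yL/2)-a_2(c+yL/2+N/4).$$
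As before, Lemma~\ref{key}(3) shows that $9$ divides $\sum(\epsilon'_y)^2$. The terms $y=0,2$ come from one coset of $\cyclic{L}$, and the terms $y=1,3$ from another. A coset of type (i) contributes $0$, $4$ or $8$ to the sum, and a coset of type (ii) contributes $1$.

Choose $c$ so that one of the two cosets has type (ii). The sum must then be $1+8$, and exactly one $\epsilon'_y$ is odd. Since $a_4(c+yL/2)\equiv\epsilon'_y\pmod2$, translation by $L$ does not preserve $a_4$. By (\ref{period}), $L=2$. Thus $N=16$ and $q=3^8$.

There are now just two cosets, one of each type. Translate $I$ so that the even residues have type (ii). By Lemma~\ref{key}(4), a further even translation makes $\alpha_0$ equal to a prescribed number. Replacing $I$ by the complement of $I+8$ keeps $\alpha_0$, so we may assume that the exceptional value of $a_2$ is $0$. The even elements of $I$ are now determined.

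By Lemma~\ref{key}(4), $\alpha'_0$ is determined up to a power of $\xi_8$. The position and sign of its only odd coefficient are already known, and they fix that power. So $\epsilon_1'$ and $\epsilon_3'$ are determined. They equal $\pm2$, so they determine the odd elements of $I$. This proves uniqueness.
\end{proof}

We return to arbitrary $N$ and consider consecutive classes. By taking complements we may assume that there are at most $N/2$ of them.

\begin{theorem}\label{consec}
Let $N$ be any divisor of $q-1$ with $-1\in C_0$, let $2\le L\le N/2$, and let $I=\{0,1,\ldots,L-1\}$. Then $\Gamma_I$ is an srg if and only if one of the following holds.
\begin{enumerate}
\item $-1\in\cyclic{p}$.
\item Every prime divisor of $N/\gcd(N,L)$ splits completely in the decomposition field of $p$ in $\Q(\xi_N)$.
\item $N=\ell^m$ and $L=\ell^{m-1}$ for an odd prime $\ell$ with $\ell\nmid p-1$ and $\ell^2\nmid p^{\ell-1}-1$, and the subgroup of index $\ell$ of $\F_{q^{1/L}}^*$ gives an srg.
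\end{enumerate}
In cases (1) and (2) the restricted eigenvalues differ by $\sqrt q$.
\end{theorem}

\begin{proof}
Put $N'=N/\gcd(N,L)$. We have $(1-\xi^{-j})\hat I(-j)=1-\xi^{-jL}$, which vanishes exactly when $N'\mid j$.

Condition (3) is sufficient by Theorem~\ref{odd}. Assume (1) or (2). By Lemma~\ref{pure} and Lemma~\ref{basic}(2),(5), $g_j/\sqrt q$ is an algebraic integer whenever $N'\nmid j$. Put
$$w(x)=\bigl(\psi(\gamma^xD_I)-\psi(\gamma^{x-1}D_I)\bigr)/\sqrt q .$$
By (\ref{FT}), its Fourier coefficients are $(1-\xi^j)\hat I(-j)g_j/\sqrt q$, and these are algebraic integers. So both $Nw(x)$ and $qw(x)$ are algebraic integers, and hence so is $w(x)$. It is totally real, and Parseval's identity gives
$$\sum_xw(x)^2=\frac1N\sum_j|1-\xi^{jL}|^2=2.$$
If $w(x)\ne0$, then the conjugates of $w(x)^2$ have mean at least $1$, with equality only for $w(x)=\pm1$. As $\sum_xw(x)=0$, it follows that $w$ takes each of the values $1$ and $-1$ once and vanishes elsewhere. So $\psi(\gamma^xD_I)$ takes exactly two values, and they differ by $\sqrt q$.

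Conversely, suppose that (\ref{star}) holds. Put $n=q/\delta^2=p^s$ and $z(x)=1_J(x)-1_J(x-1)$. Then $|\sum_xz(x)\xi^{jx}|^2=n|1-\xi^{jL}|^2$ for all $j$. Therefore $A(t)=\sum_xz(x)z(x+t)$ satisfies
\begin{equation}\label{auto}
A(0)=2n,\qquad A(t)=0\quad\text{for }t\not\equiv0,\pm L\pmod N.
\end{equation}
So $z$ is nonzero at exactly $2n$ points of the cycle $\zp{N}$, where it is alternately $1$ and $-1$. In particular $n$ is a positive integer. These points cut the cycle into $2n$ arcs.

If $n=1$, the two points differ by $\pm L$. Then (\ref{star}) shows that $g_j/\sqrt q$ is a root of unity whenever $N'\nmid j$. So $S(j)=0$ for these $j$, and Lemma~\ref{pure} gives (1) or (2).

From now on let $n>1$, so that $s\geq1$. We claim that the length of every arc is divisible by $L$. If not, let $t$ be the least length that is not. A string of consecutive arcs of total length $t$ contains an arc whose length is not divisible by $L$, so it consists of that arc alone. Hence every nonzero term of $A(t)$ equals $-1$, and $A(t)<0$. By (\ref{auto}), $t=N-L\geq L$. The other $2n-1\geq3$ arcs then have total length $L$. Each is shorter than $L$, contrary to the choice of $t$. This proves the claim.

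It follows that $N=LN'$ and $J=u+I+LE$ for some $u$ and some $E\subseteq\zp{N'}$. For $N'\nmid j$, equation (\ref{star}) becomes $g_j=\delta\xi^{j(u+L-1)}\hat E(j)$. Thus
\begin{equation}\label{E}
|\hat E(j)|^2=n,\qquad \nu(\hat E(j))=s/2+S(j)\qquad(N'\nmid j).
\end{equation}
For these $j$, therefore, $S(j)\ge-s/2$, and $S(j)$ depends only on $j$ modulo $N'$.

Let $\ell$ be a prime divisor of $L$, and suppose that $N'\ne\ell$. The function $1_E(x)-1_E(x-\ell)$ on $\zp{N'}$ has Fourier coefficients $(1-\xi_{N'}^{j\ell})\hat E(j)$. The coefficient at $j=1$ is nonzero, so the function takes a value $\pm1$. Since $p\nmid N'$, some coefficient has valuation $0$. This gives $j$ with $N'\nmid\ell j$ and $S(j)=-s/2$. But $N'$ divides $N/\ell$, so (\ref{dist}) yields
$$S(\ell j)=\sum_{k=0}^{\ell-1}S(j+kN/\ell)=\ell S(j)<-s/2,$$
a contradiction. Hence $N'=\ell$ for every prime divisor $\ell$ of $L$. That is, $N=\ell^m$ and $L=\ell^{m-1}$ with $m\geq2$. By (\ref{E}), $|E|(\ell-|E|)=n(\ell-1)$, so $\ell$ is odd.

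Assume that (1) fails. On the units of $\zp{N}$, the function $S$ depends only on the residue modulo $\ell$. By (\ref{bern}), taken over $(\zp{N})^*$, every odd character in $X$ has conductor $\ell$. These characters generate $X$, so $\cyclic{p}$ contains all units congruent to $1$ modulo $\ell$. As $m\geq2$, this means that $\ell^2\nmid p^{\ell-1}-1$. The remaining assertions of (3) follow from parts (2) and (3) of Theorem~\ref{odd}.
\end{proof}

\section{Infinite families of strongly regular Cayley graphs}

\begin{example}
Let $p=3$ and $\ell=11$, so that $f_0=5$ and $R=121$. Let $\zeta\in\F_{243}$ be a root of $x^5+x^4-x^3+x^2-1$. It has order $11$, and its absolute traces are $\trace(\zeta)=-1$ and $\trace(\zeta^{-1})=0$. The subgroup $U=\{\pm\zeta^i\}$ has index $11$ and gives the sporadic srg$(243,22,1,2)$, with restricted eigenvalues $4$ and $-5$. Its index set in $\zp{121}$ is not balanced, so we replace $U$ by a linear image.

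Define $T(x)=x^3+x+\trace(x)$. This $\F_3$-linear map commutes with $x\mapsto x^3$. It fixes $1$, and it maps the kernel of the trace injectively to itself because $-1$ is not a square in $\F_{243}$. So $T$ is invertible, and $T(U)$ gives a graph isomorphic to the one above. We have
$$T(\zeta)=\zeta^3+\zeta-1=\zeta^5(1-\zeta^2),\qquad T(\zeta^{-1})=\zeta^{-3}(1+\zeta^2).$$
Identify $\F_{243}^*/U$ with $\zp{11}$, and let $t$ be the class of $1-\zeta$. Then $t\ne0$, since otherwise the adjacent vertices $0$ and $1$ would have the two common neighbors $-1$ and $\zeta$. Applying powers of $x\mapsto x^3$, we see that $1-\zeta^4$ has class $4t$ and that $1-\zeta^2=-\zeta^2(1-\zeta^9)$ has class $9t$. So $1+\zeta^2$ has class $6t$. The eleven pairs $\pm T(\zeta^i)$ therefore lie in the classes
$$\{0\}\cup9t\cyclic{3}\cup6t\cyclic{3}=\zp{11}.$$
Hence the index set of $T(U)$ in $\zp{121}$ is balanced.

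Take every $I_c$ in Theorem~\ref{odd} to be a translate of this set. For each $m\geq2$ we obtain an srg on $\F_q$, with $q=3^f$ and $f=5\cdot11^{m-2}$, from a union of $11^{m-1}$ classes of order $11^m$. Its valency is $(q-1)/11$, and its restricted eigenvalues are
$$\frac{5\cdot3^{(f-1)/2}-1}{11}\qquad\text{and}\qquad\frac{-6\cdot3^{(f-1)/2}-1}{11}.$$
Together with \cite{M}, this extends all eleven sporadic examples to infinite families of unions of cyclotomic classes.
\end{example}

\begin{example}
Let $p=2$ and $\ell=R=7$. By Remark~\ref{finite}, $q_0$ is $8$ or $64$. For $q_0=8$, the srg come from the points and lines of the Fano plane and their complements. For $q_0=64$, Lemma~\ref{key}(2) gives $s=0$. Then Lemma~\ref{key}(3) and (\ref{seven}) show that the index set has size $3$ or $4$. By Lemma~\ref{key}(4) it is unique up to translation and complementation, and the quadric $\trace_{8/2}(x^9)=0$ provides it.

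So in characteristic $2$, up to complements, the srg that are unions of classes of order $7^m$ are exactly these. For $f=3\cdot7^{m-1}$ there are graphs of valency $(q-1)/7$ and of valency $3(q-1)/7$. For $f=6\cdot7^{m-1}$ there are graphs of valency $3(q-1)/7$. Each of the three kinds is given by exactly $7^{7^{m-1}}$ index sets.
\end{example}

\begin{example}
Let $p=13$ and $N=20$. Then $-1\notin\cyclic{p}$, and $5$ splits in $K=\Q(\sqrt{-1})$. By Theorem~\ref{consec}, four or eight consecutive classes give an srg on $\F_{13^{4t}}$ for every $t\geq1$. For $t=1$ and four classes, the valency is $5712$ and the restricted eigenvalues are $135$ and $-34$.

For $N=2L$, the graphs of Theorem~\ref{consec} are the generalized Peisert graphs (see \cite{AY}). Such a graph is therefore strongly regular if and only if $-1\in\cyclic{p}$ or $2$ splits completely in $K$. Sets of Paley type of the latter kind, with $L$ odd, were constructed in \cite{FX2, CF}.
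\end{example}

\section{Concluding remarks}

Theorem~\ref{two} is a complete classification. Theorems~\ref{odd} and \ref{consec} are exact criteria, but they refer to a base case that we have not solved uniformly in $p$ and $\ell$. In Theorem~\ref{consec}(3), the base case is a single class of prime order. The criterion of \cite{SW} decides each instance, while the list of all solutions is the subject of the Schmidt--White conjecture, which we do not prove. In Theorem~\ref{odd}, the base case is $N\le R$. It is a finite problem for each pair $(p,\ell)$ by Remark~\ref{finite}. A uniform answer seems out of reach: when $(p^{f_0}-1)/(p-1)$ is a power of $\ell$, it would describe all two-intersection sets in ${\rm PG}(f_0-1,p)$.

It remains open whether Theorem~\ref{odd} has an analogue for orders with several prime divisors, such as those in \cite{FMX, M}. There, pure and non-pure Gauss sums of arbitrarily large order can occur together, and the proof of Lemma~\ref{balanced} does not apply.

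\end{document}
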